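\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maximal Range of a Martingale with Given Initial and Terminal Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest expected range (supremum minus infimum) of a uniformly integrable martingale whose initial and terminal laws are prescribed, for arbitrary laws in convex order. The maximum is attained by a new solution of the Skorokhod embedding problem. Brownian motion runs until its pair of running extremes meets a curve, and is then stopped by a drawdown or a drawup rule. The boundaries solve a system of three ordinary differential equations. We deduce a two-sided Blackwell--Dubins theorem: an explicit family of inequalities decides whether a single martingale can meet given lower bounds on the tails of both extremes. Part of the proof resembles a method of Becherer, Bilarev and Frentrup for boundaries that move with local time.

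\medskip\noindent
\textbf{MSC2020 subject classification}: 60G40, 60G44, 60J55, 60J65, 49K15, 91G20
\end{abstract}

\section{Introduction}

How far can a martingale travel when its initial and terminal laws are given? For the supremum alone the answer is classical. With a constant starting point, Blackwell and Dubins \cite{BD63} bounded the law of the supremum by the Hardy--Littlewood transform of the terminal law. The bound is sharp \cite{DG78} and is attained by the Az\'ema--Yor embedding \cite{AY79}; see also \cite{KR90,Rog93}. Hobson extended it to general initial laws \cite{Hob98b} and interpreted it as a model-independent bound on lookback options \cite{Hob98a}.

For the range, the two one-sided bounds compete, because they are in general attained by different martingales. The \emph{smallest} expected range of a continuous martingale with constant start is given by Perkins' embedding \cite{Per86}, which optimizes both extremes at once. The \emph{largest} expected range has, to our knowledge, remained undetermined.

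Earlier work approaches this question from two sides. In the first, a moment or a running cost is prescribed, and the terminal law is an output. Dubins, Gilat and Meilijson \cite{DGM09} proved that the expected range is at most $\sqrt3$ times the terminal standard deviation. Other costs are treated in \cite{Pes14,Ose15}, and Walsh's spider process in \cite{Pes25}. In the second, the terminal law is prescribed. Jacka \cite{Jac88} maximized the supremum of the absolute value. Cox and Ob\l\'oj \cite{CO11,CO15} found sharp bounds on joint exit probabilities, for one pair of levels at a time. Duembgen and Rogers \cite{DR15} characterized the joint laws of the extremes, final value and signature of a stopped simple random walk. The general theory of \cite{BCH17} gives existence and geometric properties of optimal embeddings, but does not identify their boundaries.

Our main result, Theorem~\ref{thm:main}, constructs the embedding with the largest expected range, gives its value and shows that it is unique when this value is finite. The laws need only have first moments, and they may have atoms and gaps. The result also covers weighted ranges. This leads to Theorem~\ref{thm:tails}, which identifies all lower bounds on the tails of the two extremes that can be met simultaneously at every level.

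The method has a parallel in the work of Becherer, Bilarev and Frentrup \cite{BBF18} on optimal liquidation. They restrict attention to reflection at \emph{elastic} boundaries, which move with the accumulated local time, and they compute the payoff by an exponential formula. Taking the exponent as the new independent variable turns the payoff into a local variational problem, whose solution is then used for verification.

In our problem the running maximum and minimum are two elastic boundaries. Each has its own exponential formula, which in this undiscounted form is due to Lehoczky \cite{Leh77}. The new point is that the expected range is maximal when \emph{the two exponents are the same variable}. In that variable, the requirement to embed a given law becomes an ordinary differential equation. The two-stage shape of our stopping rule already appears for special laws in \cite{DGM09}, and the pathwise inequality used for verification is in the spirit of \cite{Hob98a,CO11}.

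Section~\ref{sec:problem} poses the problem, and Section~\ref{sec:results} states the results and explains the approach. Section~\ref{sec:rules} expresses the payoff of a stopping rule as a functional of its boundary. The boundary that matches the given laws is constructed in Section~\ref{sec:ode}. Optimality and Theorem~\ref{thm:tails} are proved in Section~\ref{sec:verification}.

\section{The setting and the optimal embedding problem}\label{sec:problem}

For a law $\nu$ on $\RR$ with finite first moment, let $C_\nu(z):=\int(y-z)^+\nu(\mathrm dy)$. We fix two such laws $\lambda,\mu$ in convex order, that is, with equal means and $C_\lambda\le C_\mu$. Let $\scM(\lambda,\mu)$ be the class of uniformly integrable c\`adl\`ag martingales $M$ with $M_0\sim\lambda$ and $M_\infty\sim\mu$, on any filtered space satisfying the usual conditions. We write $S:=\sup_tM_t$ and $I:=\inf_tM_t$.

An \emph{embedding} consists of a Brownian motion $B$ in some filtration, with $B_0\sim\lambda$, and a finite stopping time $\tau$ such that $B^\tau:=B_{\cdot\wedge\tau}$ belongs to $\scM(\lambda,\mu)$. The running extremes of $B$ are denoted by $S_t$ and $I_t$.

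Given weights $f,g:\RR\to(0,\infty)$, the problem is to find
\begin{equation}\label{eq:problem}
 V:=\sup_{M\in\scM(\lambda,\mu)}\EE[L(M)],\qquad
 L(M):=\int_{M_0}^{S}f(z)\dd z+\int_{I}^{M_0}g(z)\dd z,
\end{equation}
together with a maximizer. For $f=g=1$ we have $L(M)=S-I$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[\textbf{C1.}] The weights $f,g$ are Lipschitz, bounded and bounded away from zero.
\item[\textbf{C2.}] The open set $J:=\{C_\lambda<C_\mu\}$ is an interval $(j_-,j_+)$, possibly unbounded, and $\lambda(J)=1$.
\item[\textbf{C3.}] $\mu(J)>0$.
\end{enumerate}
\end{assumption}

Condition C1 is in force throughout. By Doob's inequality, it makes $V$ finite whenever $\int|z|\log^+|z|\,\mu(\mathrm dz)<\infty$.

Let $Q:(0,1)\to\RR$ be a quantile function of $\mu$. If $C_\lambda(z)=C_\mu(z)$, then $(M-z)^\pm$ are nonnegative martingales, so $M$ cannot cross $z$. Moreover, $C_\lambda=C_\mu$ outside the convex hull of the support of $\mu$. Under C2 it follows that $Q(0+)=j_-$ and $Q(1-)=j_+$.

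\begin{remark}\label{rmk:general}
Conditions C2 and C3 cost no generality. Let $J_k$ be the components of $\{C_\lambda<C_\mu\}$ and let $\lambda_k:=\lambda|_{J_k}$. By the irreducible decomposition \cite[Appendix~A]{BJ16}, there are measures $\mu_k$, determined by $(\lambda,\mu)$, such that every martingale coupling of $\lambda$ and $\mu$ carries $\lambda_k$ to $\mu_k$ and leaves the rest of $\lambda$ in place. After normalization, each pair $(\lambda_k,\mu_k)$ satisfies C2. So \eqref{eq:problem} splits into a sum of problems satisfying C2.

If C2 holds and C3 fails, then $\mu$ is carried by the two endpoints of $J$. Optional stopping gives $(b-j_-)\PP(S\ge b)\le\EE[M_0\wedge b-j_-]$ for $b\in J$, and a symmetric bound for $I$. Brownian motion stopped on leaving $J$ attains all these bounds and is therefore optimal.
\end{remark}

\begin{remark}
If $M$ is a discounted asset price, call prices at two maturities determine $\lambda$ and $\mu$. For $f=g=1$, the value $V$ is then the model-independent upper price of the lookback straddle over the period between these maturities.
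\end{remark}

\section{The optimal embedding and the route to it}\label{sec:results}

For $a<b$ put
\[
 h(a,b):=\frac{C_\lambda(a)-C_\lambda(b)}{b-a}
 =\lambda([b,\infty))+\int_{(a,b)}\frac{y-a}{b-a}\,\lambda(\mathrm dy).
\]
This is the probability that $B$ enters $[b,\infty)$ before $(-\infty,a]$. We show in Lemma~\ref{lem:ineq} that, for $x\in[a,b]$, every $M\in\scM(\lambda,\mu)$ satisfies
\begin{equation}\label{eq:U}
\begin{split}
 &(b-x)\,\PP(S\ge b)+(x-a)\,\PP(I\le a)\le U(a,x,b),\\
 &U(a,x,b):=C_\mu(x)-C_\lambda(b)+(x-a)\bigl(1-h(a,b)\bigr).
\end{split}
\end{equation}
Subtracting $(b-x)\lambda([b,\infty))+(x-a)\lambda((-\infty,a])$ gives the equivalent form
\begin{equation}\label{eq:Lambda}
\begin{split}
 &(b-x)\,\PP(M_0<b\le S)+(x-a)\,\PP(I\le a<M_0)\le\Lambda(a,x,b),\\
 &\Lambda(a,x,b):=C_\mu(x)-C_\lambda(x)+\int_{(a,b)}\frac{(x\vee y-a)(b-x\wedge y)}{b-a}\,\lambda(\mathrm dy).
\end{split}
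\end{equation}

In financial terms, one call with strike $x$ serves to hedge both $b-x$ claims on reaching $b$ and $x-a$ claims on reaching $a$. The payoff $L$ consists of $f(b)\dd b$ claims of the first kind and $g(a)\dd a$ of the second. Pairing them so that $\mathrm dr$ calls serve both suggests the following notion.

\begin{definition}
A \emph{boundary} for $J$ is a triple $(a,x,b)$ of nondecreasing real functions on $\RR$, each tending to $j_\pm$ as $r\to\pm\infty$, such that $a\le x\le b$ and $a<b$, the functions $a,b$ are locally Lipschitz, and
\begin{equation}\label{eq:ab}
 g(a)\,a'=x-a,\qquad f(b)\,b'=b-x\qquad\text{a.e.}
\end{equation}
\end{definition}

A boundary defines a stopping rule in two stages. The first stage ends at
\[
 \rho:=\inf\{t\ge0:(I_t,S_t)=(a(r),b(r))\text{ for some }r\in\RR\}.
\]
Define $\xi_+(b(r)):=x(r+)$ and $\xi_-(a(r)):=x(r-)$, with $\xi_\pm(j_\pm):=j_\pm$. The second stage ends at
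\begin{equation}\label{eq:tau}
 \tau:=\begin{cases}
 \inf\{t\ge\rho:B_t\le\xi_+(S_t)\}&\text{if }B_\rho=S_\rho,\\
 \inf\{t\ge\rho:B_t\ge\xi_-(I_t)\}&\text{if }B_\rho=I_\rho.
 \end{cases}
\end{equation}
Section~\ref{sec:rules} shows that this is well defined.

Integrating \eqref{eq:Lambda} along any boundary will bound $V$ from above by
\begin{equation}\label{eq:Psi}
 \Psi(a,x,b):=\int_\RR\Lambda\bigl(a(r),x(r),b(r)\bigr)\dd r.
\end{equation}
The rule \eqref{eq:tau} attains this bound provided that it is an embedding of $\mu$. To find a boundary for which this is so, let
\[
 N(v,z):=\int_v^1\bigl(Q(w)-z\bigr)\dd w-C_\lambda(z),\qquad v\in(0,1),\ z\in\RR.
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(i)] The system
\begin{equation}\label{eq:system}
 a'=\frac{Q(v)-a}{g(a)},\qquad b'=\frac{b-Q(v)}{f(b)},\qquad
 v'=\frac1{b-a}\Bigl(\frac{N(v,a)}{f(b)}+\frac{N(v,b)}{g(a)}\Bigr)
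\end{equation}
has a locally Lipschitz solution on $\RR$ such that $v$ is an increasing bijection onto $(0,1)$ and
\begin{equation}\label{eq:trap}
 a<b,\qquad a\le Q(v)\le b,\qquad N(v,a)\ge0,\qquad N(v,b)\ge0.
\end{equation}
\item[(ii)] For every such solution, $(a,x,b)$ with $x:=Q(v)$ is a boundary. Its rule $\tau$ is an embedding, and
\[
 V=\EE[L(B^\tau)]=\Psi(a,x,b).
\]
This boundary minimizes $\Psi$ among all boundaries.
\item[(iii)] If $V<\infty$, then every optimal embedding $(B,\tau')$ satisfies $\tau'=\tau$ a.s.
\end{enumerate}
\end{theorem}

The second result says that the inequalities \eqref{eq:U} are the only obstruction to making both extremes large.

\begin{theorem}\label{thm:tails}
Let $\lambda,\mu$ be any laws in convex order. Let $\nu_\pm$ be laws on $\RR$, with $p(z):=\nu_+([z,\infty))$ and $q(z):=\nu_-((-\infty,z])$. There exists $M\in\scM(\lambda,\mu)$ such that
\[
 \PP(S\ge z)\ge p(z)\quad\text{and}\quad\PP(I\le z)\ge q(z)\qquad\text{for all }z\in\RR
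\]
if and only if
\begin{equation}\label{eq:criterion}
 (b-x)\,p(b)+(x-a)\,q(a)\le U(a,x,b)\qquad\text{for all }a<b,\ x\in[a,b].
\end{equation}
In that case $M$ can be chosen as a stopped Brownian motion.
\end{theorem}

The cases $x=a$ and $x=b$ of \eqref{eq:criterion} are the one-sided bounds of \cite{BD63,Hob98b}.

\begin{remark}
Let $\lambda=\delta_0$ and $A(v):=\int_v^1Q$, so that $N(v,z)=A(v)+\min\{vz,(v-1)z\}$. By \eqref{eq:n} and the proof of Lemma~\ref{lem:match}, $a=-A(v)/v$ as long as $b\le0$, and $b=A(v)/(1-v)$ once $a\ge0$. These are the two Az\'ema--Yor barycentre functions. In between, \eqref{eq:system} is a shooting problem with one unknown $v_0$. One starts from $(v,a,b)=(v_0,-A(v_0)/v_0,0)$ and requires $b=A(v)/(1-v)$ when $a$ reaches zero.
\end{remark}

\begin{remark}
Take $f=g=1$, a constant $c>0$, and the boundary $(a,x,b)=c\,(r-1,r,r+1)$ for the interval $\RR$. For square integrable $M$, Proposition~\ref{prop:upper} gives
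\[
 \EE[S-I]\le\frac{\EE[(M_\infty-M_0)^2]}{2c}+\frac{3c}2.
\]
Minimizing over $c$ recovers the $\sqrt3$-inequality of \cite{DGM09}, and \eqref{eq:tau} is the stopping time of that paper.
\end{remark}

\begin{remark}
Here is an example in closed form. Let $f=g=1$, $\lambda=\delta_0$, $\kappa\in(0,1)$ and $c:=\frac12\log(1/\kappa)$. Put
\[
 x(r):=\ind_{\{r>c\}}-\ind_{\{r<-c\}},\quad
 a(r):=\int_0^\infty\! e^{-u}x(r-u)\dd u,\quad
 b(r):=\int_0^\infty\! e^{-u}x(r+u)\dd u.
\]
On $[-c,c]$ we have $a=-\sqrt\kappa\,e^{-r}$ and $b=\sqrt\kappa\,e^{r}$. The rule waits until $S_t|I_t|=\kappa$ or $|B_t|=1$, and then stops as soon as $B_t\in\{-1,0,1\}$. By Lemma~\ref{lem:first}, it embeds $\mu=(1-\eta)\delta_0+\frac\eta2(\delta_{-1}+\delta_1)$ with
\[
 \eta=\EE|B_\rho|=\frac{2\kappa}{1+\kappa}+\sqrt\kappa\,\Bigl(\frac\pi2-2\arctan\sqrt\kappa\Bigr),
\]
and every $\eta\in(0,1)$ arises in this way. Propositions~\ref{prop:payoff} and~\ref{prop:upper} give
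\[
 V=\eta+\frac\eta2\log\frac1\kappa-\frac{2\kappa}{1+\kappa}+2\log(1+\kappa).
\]
As $\eta\to0$, this is smaller than the sum of the two one-sided bounds by $\eta\log(4/\pi)+o(\eta)$.
\end{remark}

\section{From stopping rules to a variational problem}\label{sec:rules}

In this section $J=(j_-,j_+)$ is any open interval with $\lambda(J)=1$, and $(a,x,b)$ is a boundary for $J$. We compute the law of $(I_\tau,B_\tau,S_\tau)$ and show that the expected payoff is the functional \eqref{eq:Psi}.

Suppose that $x(r_0+)=b(r_0)=c$. Then $0\le f(b)b'\le b-c$ after $r_0$, so $b$ stays equal to $c$ by Gronwall's lemma, and $c=j_+$. Conversely, if $b(r_0)=j_+$, then $x=b=j_+$ on $(r_0,\infty)$. Hence $b$ maps $\{b<j_+\}$ homeomorphically onto $J$. The function $\xi_+$ is therefore well defined, nondecreasing and right-continuous, with $\xi_+(z)<z$ on $J$. The symmetric statements hold for $a$ and $\xi_-$. Finally, $a+b$ is strictly increasing, since $g(a)a'+f(b)b'=b-a>0$.

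We write $h(r):=h(a(r),b(r))$ and
\begin{equation}\label{eq:k}
 k_+:=\frac{a'}{(b-a)^2}\int_{(a,b)}(b-y)\,\lambda(\mathrm dy),\qquad
 k_-:=\frac{b'}{(b-a)^2}\int_{(a,b)}(y-a)\,\lambda(\mathrm dy).
\end{equation}
The first lemma extends the known laws at the time when the range reaches a constant, which are recalled in \cite{DGM09}.

\begin{lemma}\label{lem:first}
Given $B_0$, the process $B^\rho$ is bounded and $\rho<\infty$ a.s. Define $R$ by $(I_\rho,S_\rho)=(a(R),b(R))$. The events $E_+:=\{B_\rho=S_\rho\}$ and $E_-:=\{B_\rho=I_\rho\}$ partition the sample space up to a null set, and
\[
 \PP(R>r)=h(r),\qquad \PP(R\in\mathrm dr,\,E_\pm)=k_\pm(r)\dd r.
\]
Moreover,
\begin{equation}\label{eq:firstmean}
 \EE[B_\rho\ind_{\{R>r\}}\mid B_0]=b(r)\,\PP(R>r\mid B_0)+(B_0-b(r))^+.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $B_0=y\in J$. Define $r_1<r_2$ by $b(r_1)=y=a(r_2)$, so that $a<y<b$ exactly on $(r_1,r_2)$. Until $B$ leaves $(a(r_1),b(r_2))$, the equation $(a+b)(R_t)=I_t+S_t$ defines a continuous process $R_t\in[r_1,r_2]$. The quantity $S_t-b(R_t)=a(R_t)-I_t$ is negative at time zero and nonnegative at the exit time. Its first zero is $\rho$, which proves the first claim. The pair $(I_t,S_t)$ is not constant on any interval ending at $\rho$, so $B_\rho\in\{I_\rho,S_\rho\}$.

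Fix $r\in(r_1,r_2)$ and let $H_a,H_b$ be the hitting times of $a(r),b(r)$. If $R\ge r$, then $S_\rho\ge b(r)$ and $I_\rho\ge a(r)$. Brownian motion passes a level immediately after hitting it, so $H_b\le\rho\le H_a$ a.s.\ on this event. Likewise $H_a\le\rho\le H_b$ a.s.\ on $\{R\le r\}$. Hence $\{R>r\}=\{H_b<H_a\}$ a.s., and optional stopping gives
\[
 \PP_y(R>r)=h_y(r):=\frac{y-a(r)}{b(r)-a(r)},\qquad \EE_y[B_\rho;R>r]=b(r)h_y(r).
\]
As $h_y$ falls from $1$ to $0$ on $[r_1,r_2]$, this proves $\PP(R>r)=h(r)$ and \eqref{eq:firstmean}.

The densities $k^y_\pm$ of $R$ on $E_\pm$ satisfy $k^y_++k^y_-=-h_y'$ and $bk^y_++ak^y_-=-(bh_y)'$. Thus
\[
 k^y_+=\frac{(b-y)\,a'}{(b-a)^2},\qquad k^y_-=\frac{(y-a)\,b'}{(b-a)^2}\qquad\text{on }(r_1,r_2).
\]
Integration in $y$ finishes the proof.
\end{proof}

For the second stage we need the exponential formula for an elastic boundary. It plays the role that the Laplace transform of the inverse local time has in \cite[Sect.~4]{BBF18}.

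\begin{lemma}[cf.\ \cite{Leh77}]\label{lem:exp}
Let $B$ start at $z_0<z$. Let $\xi$ be nondecreasing and right-continuous, with $\xi(w)<w$ on $[z_0,z]$. The probability that $B$ reaches $z$ before $B_t\le\xi(S_t)$ occurs is
\[
 \exp\Bigl(-\int_{z_0}^z\frac{\mathrm dw}{w-\xi(w)}\Bigr).
\]
\end{lemma}

\begin{proof}
The process $S_t-B_t$ is a reflected Brownian motion with local time $S_t-z_0$. The depths $u$ of its excursions, indexed by the value $w$ of the maximum, form a Poisson point process of intensity $u^{-2}\dd u\dd w$; see \cite[Ch.~XII]{RY99}. The event in question says that there is no point with $w<z$ and $u\ge w-\xi(w)$.
\end{proof}

By \eqref{eq:ab}, the substitution $w=b(r)$ turns $\mathrm dw/(w-\xi_+(w))$ into $\mathrm dr/f(b(r))$, and similarly on the lower side. The two exponents are therefore
\[
 F(r):=\int_0^r\frac{\mathrm du}{f(b(u))},\qquad G(r):=\int_0^r\frac{\mathrm du}{g(a(u))}.
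\]
For the unweighted range both are equal to $r$. In general they tend to $\pm\infty$ as $r\to\pm\infty$, by C1.

\begin{theorem}\label{thm:law}
The time $\tau$ is a.s.\ finite. Possibly on an enlarged space, there is a random variable $R^*$ such that
\[
 (I_\tau,B_\tau,S_\tau)=\bigl(a(R\wedge R^*),\,x(R^*),\,b(R\vee R^*)\bigr)\quad\text{a.s.},
\]
and whose conditional law is given by
\begin{align*}
 \PP(R^*>r\mid\scF_\rho)&=e^{F(R)-F(r)}\quad\text{for }r\ge R,\text{ on }E_+,\\
 \PP(R^*<r\mid\scF_\rho)&=e^{G(r)-G(R)}\quad\text{for }r\le R,\text{ on }E_-.
\end{align*}
\end{theorem}

\begin{proof}
By symmetry we work on $E_+$. After $\rho$ we have $\xi_+(S_t)\ge a(R)$, so $\tau<\infty$ and $I_\tau=a(R)$. By Lemma~\ref{lem:exp} and the strong Markov property, $\PP(S_\tau\ge b(r)\mid\scF_\rho)=e^{F(R)-F(r)}$ for all $r\ge R$ with $b(r)<j_+$.

On $\{S_\tau<j_+\}$ define $R^*$ by $b(R^*)=S_\tau$. The event $\{S_\tau=j_+\}$ has positive probability only if $\bar r:=\inf\{r:b(r)=j_+\}$ is finite. On that event, let $R^*$ be $R\vee\bar r$ plus an independent exponential variable of rate $1/f(j_+)$. Then $R^*$ has the stated law and $S_\tau=b(R^*)$. In both cases $B_\tau=\xi_+(S_\tau)=x(R^*+)$, which equals $x(R^*)$ a.s.\ because $R^*$ has a density.
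\end{proof}

Let $n_+(r):=\PP(R\le r<R^*)$ and $n_-(r):=\PP(R^*\le r<R)$. Lemma~\ref{lem:first} and Theorem~\ref{thm:law} give
\begin{equation}\label{eq:n}
 n_+(r)=e^{-F(r)}\int_{-\infty}^rk_+e^{F}\dd u,\qquad
 n_-(r)=e^{G(r)}\int_r^\infty k_-e^{-G}\dd u.
\end{equation}
We also note the identity
\begin{equation}\label{eq:split}
 \ind_{\{R^*>r\}}=\ind_{\{R>r\}}+\ind_{\{R\le r<R^*\}}-\ind_{\{R^*\le r<R\}}.
\end{equation}
Call the boundary \emph{regular} if $x(R^*)$ is integrable, $be^{-F}\to0$ at $+\infty$, and $ae^{G}\to0$ at $-\infty$. Bounded boundaries are regular.

\begin{proposition}\label{prop:payoff}
Let the boundary be regular, and let $\mu$ be the law of $x(R^*)$. Then $B^\tau\in\scM(\lambda,\mu)$. For a.e.\ $r$, the martingale $B^\tau$ attains equality in \eqref{eq:U} and \eqref{eq:Lambda} at $(a(r),x(r),b(r))$. Moreover, $\EE[L(B^\tau)]=\Psi(a,x,b)$.
\end{proposition}

\begin{proof}
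By \eqref{eq:ab} we have $(be^{-F})'=-xF'e^{-F}$. On $E_+$ and for $r\ge R$, regularity therefore yields
\begin{equation}\label{eq:secondmean}
 \EE[B_\tau\ind_{\{R^*>r\}}\mid\scF_\rho]=e^{F(R)}\int_r^\infty xF'e^{-F}\dd u=b(r)\,\PP(R^*>r\mid\scF_\rho).
\end{equation}
The mirror formula holds on $E_-$, with $\{R^*\le r\}$ and $a(r)$. Taking $r=R$ gives $\EE[B_\tau\mid\scF_\rho]=B_\rho$.

Given $\scF_\rho$, the second stage is thus a local martingale that is bounded on one side and loses no mean. Hence it is a martingale closed by $B_\tau$. The first stage is bounded given $B_0$, and $B_\tau$ is integrable. So $B^\tau$ is uniformly integrable.

Since $x$ is nondecreasing, $C_\mu(x(r))=\EE[B_\tau-x(r);R^*>r]$. We evaluate this with \eqref{eq:split}, using \eqref{eq:firstmean}, \eqref{eq:secondmean} and its mirror image. The result is
\[
 C_\mu(x)=C_\lambda(b)+(b-x)(h+n_+)+(x-a)\,n_-.
\]
If $b(r)<j_+$, then $\PP(S_\tau\ge b(r))=\PP(R\vee R^*>r)=h+n_+$. If $a(r)>j_-$, then $\PP(I_\tau\le a(r))=1-h+n_-$. For a.e.\ other $r$, the corresponding coefficient $b-x$ or $x-a$ vanishes. This proves equality in \eqref{eq:U}, and hence in \eqref{eq:Lambda}.

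Finally, let $M$ be any martingale with values in $\bar J$. Tonelli's theorem and the substitutions $z=b(r)$ and $z=a(r)$ give
\begin{equation}\label{eq:layer}
 \EE[L(M)]=\int_\RR\Bigl((b-x)\,\PP(M_0<b\le S)+(x-a)\,\PP(I\le a<M_0)\Bigr)\dd r.
\end{equation}
For $M=B^\tau$ the integrand equals $\Lambda(a,x,b)$ a.e.
\end{proof}

\section{Solving the variational problem}\label{sec:ode}

Assumption~\ref{ass} holds in this section. For $a<b$ put
\[
 m_+:=\frac{N(v,a)}{b-a},\qquad m_-:=\frac{N(v,b)}{b-a}.
\]
The last equation in \eqref{eq:system} reads $v'=m_+/f(b)+m_-/g(a)$, and the definition of $N$ gives
\begin{equation}\label{eq:balance}
 1-v=h(a,b)+m_+-m_-.
\end{equation}

To see where \eqref{eq:system} comes from, minimize $\Psi$ formally, with multipliers $p,q$ for the constraints \eqref{eq:ab}. Along a boundary, $\Lambda$ and $U$ differ by a total derivative, so $U$ may serve as the integrand. Stationarity in $x=Q(v)$ gives $q-p=v-h$, and a vanishing Hamiltonian gives $(b-x)p+(x-a)q=U$. Hence $p=h+m_+$ and $q=1-h+m_-$. The Euler--Lagrange equations for $b$ and $a$ then become \eqref{eq:m} below. This computation is only a motivation, and the proofs do not use it.

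Since $\lambda$ and $\mu$ have equal means, we also have $N(v,z)=\int_0^v(z-Q(w))\dd w-\int(z-y)^+\lambda(\mathrm dy)$. So the reflection $(z,r,v)\mapsto(-z,-r,1-v)$ preserves the form of the system and interchanges $(a,g)$ with $(b,f)$. We use this symmetry to pass from statements for increasing $r$ to statements for decreasing $r$.

\begin{lemma}\label{lem:N}
There are continuous functions $\alpha<\beta$ from $(0,1)$ to $\bar J$ such that $N(v,\cdot)$ is positive on $(\alpha(v),\beta(v))$ and negative off $[\alpha(v),\beta(v)]$. We have $\lambda((\alpha(v),\beta(v)))>0$. If $z\in[Q(v-),Q(v+)]$, then $N(v,z)\ge0$, with equality only if $z\in\{j_-,j_+\}$.
\end{lemma}

\begin{proof}
We have $N(v,\cdot)\le C_\mu-C_\lambda$, with equality on $[Q(v-),Q(v+)]$. This proves the last claim and shows that $\{N(v,\cdot)>0\}\subset J$.

The function $N(v,\cdot)$ is concave and tends to $-\infty$ at both ends. It is positive at $Q(v)$ if $Q(v)\in J$. If $Q(v)=j_+$, it vanishes there with left derivative $-(1-v)$, so it is again positive somewhere. The case $Q(v)=j_-$ is symmetric. This gives $\alpha$ and $\beta$, and they are continuous because $N$ is. Since $N(v,\cdot)$ is not affine on $(\alpha(v),\beta(v))$, the law $\lambda$ charges this interval.
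\end{proof}

\begin{lemma}\label{lem:m}
Along any solution of \eqref{eq:system} with $a<b$ and increasing $v$,
\begin{equation}\label{eq:m}
 m_+'=k_+-\frac{m_+}{f(b)},\qquad m_-'=-k_-+\frac{m_-}{g(a)}\qquad\text{a.e.},
\end{equation}
where $k_\pm$ are given by \eqref{eq:k}.
\end{lemma}

\begin{proof}
Write $x=Q(v)$. The function $C_\lambda$ is differentiable off a countable set, and $a'=0$ a.e.\ on the preimage of that set. We may therefore differentiate $(b-a)m_+=N(v,a)$ to get
\[
 (b-a)m_+'+(b'-a')m_+=-(x-a)v'+\bigl(\lambda((a,\infty))-(1-v)\bigr)a'.
\]
Insert $(x-a)v'=(x-a)m_+/f(b)+m_-a'$ and $b'=(b-x)/f(b)$, and use \eqref{eq:balance}. This gives
\[
 (b-a)m_+'=-(b-a)\frac{m_+}{f(b)}+\bigl(\lambda((a,\infty))-h\bigr)a'.
\]
The last term is $(b-a)k_+$. The second equation follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:existence}
Assertion (i) of Theorem~\ref{thm:main} holds.
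\end{proposition}

\begin{proof}
We shoot in both directions from an interior value of $v$. Let $D:=N(v,a)/f(b)+N(v,b)/g(a)$. On the open set $\{D>0\}\subset(0,1)\times\RR^2$, consider
\begin{equation}\label{eq:vsystem}
 \frac{\mathrm da}{\mathrm dv}=\frac{(b-a)(Q(v)-a)}{g(a)D},\qquad
 \frac{\mathrm db}{\mathrm dv}=\frac{(b-a)(b-Q(v))}{f(b)D}.
\end{equation}
The right-hand sides are measurable in $v$, and on compact sets they are bounded and Lipschitz in $(a,b)$. By Carath\'eodory's theory \cite[Sect.~I.5]{Hal80}, maximal solutions are unique, depend continuously on their initial values, and leave every compact subset of $\{D>0\}$. Constants with $a=b$ are solutions, so the inequality $a<b$ is preserved. When $a<b$, the change of variable $\mathrm dr=(b-a)D^{-1}\dd v$ turns \eqref{eq:vsystem} into \eqref{eq:system}.

By C3 there is a continuity point $v_*$ of $Q$ with $x_*:=Q(v_*)\in J$. Then $\alpha_*:=\alpha(v_*)<x_*<\beta_*:=\beta(v_*)$. We start at $v=v_*$ and $r=0$, with $(a,b)$ in the rectangle
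\[
 \Pi:=[\alpha_*,x_*]\times[x_*,\beta_*].
\]
On $\Pi$ we have $D>0$, except at the corner $P_0:=(\alpha_*,\beta_*)$.

\smallskip\noindent\emph{Step 1: properties that persist as $v$ increases.}
For $v\ge v_*$, a solution started in $\Pi\setminus\{P_0\}$ with $a<b$ has the following properties.
\begin{enumerate}
\item[(a)] $a\le Q$ and $m_+\ge0$ throughout.
\item[(b)] Once $b\le Q$, this remains true.
\item[(c)] Once $b\ge\beta$, this remains true.
\end{enumerate}
The inequality $a\le Q$ and claim (b) follow from Gronwall's lemma, because $Q$ is nondecreasing. Then $k_+\ge0$, and \eqref{eq:m} gives $m_+\ge0$.

If (c) failed, there would be $v_1\ge v_*$ with $b(v_1)=\beta(v_1)$ and with $\alpha<b<\beta$, hence $m_->0$, immediately to the right of $v_1$. Suppose first that $Q(v_1+)<\beta(v_1)$. Then $k_-\ge0$ there, and \eqref{eq:m} forces $m_-\le0$, a contradiction. Otherwise $Q(v_1+)=\beta(v_1)=j_+$ by Lemma~\ref{lem:N}. Then $Q=\beta=j_+$ on $(v_1,1)$, and \eqref{eq:vsystem} forces $b=j_+$, again a contradiction.

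\smallskip\noindent\emph{Step 2: overshooting and undershooting.}
Let $\Pi^\uparrow$ consist of $P_0$ and of the initial values for which $b(v)>\beta(v)$ at some $v>v_*$. Let $\Pi^\downarrow$ consist of the initial values in $\Pi\setminus\{P_0\}$ for which $b(v)<Q(v)$ at some $v>v_*$.

The constant solution started at $(x_*,x_*)$ extends beyond $\sup\{v:Q(v)\le x_*\}<1$, since $N(v,x_*)$ is a positive constant up to that point. So $(x_*,x_*)\in\Pi^\downarrow\setminus\Pi^\uparrow$. Together with (b), (c) and $Q\le\beta$, this shows that the two sets are disjoint. It also shows that $\Pi^\uparrow$ misses the side $\{b=x_*\}$ and that $\Pi^\downarrow$ misses the side $\{b=\beta_*\}$.

Both sets are relatively open in $\Pi$. Away from $P_0$ this is continuous dependence. To treat $P_0$, recall that $\alpha_*<x_*<\beta_*$ and $\lambda((\alpha_*,\beta_*))>0$, and that $m_\pm$ vanish at $(v_*,P_0)$. By \eqref{eq:m}, there are a neighbourhood of $(v_*,P_0)$ and a constant $c>0$ such that, in this neighbourhood, solutions of \eqref{eq:system} have bounded speed and satisfy $m_+'\ge c$ and $m_-'\le-c$.

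Start in $\Pi\setminus\{P_0\}$ close enough to $P_0$. Then $m_\pm(0)$ are small, nonnegative and not both zero. Since $m_+$ increases strictly, $D$ stays away from zero as long as $m_-\ge0$. So $m_-$ reaches zero by $r=m_-(0)/c$, still inside the neighbourhood, and then becomes negative. This means that $b>\beta$. Hence $P_0$ is an interior point of $\Pi^\uparrow$.

\smallskip\noindent\emph{Step 3: a solution satisfying \eqref{eq:trap}.}
The continuous function
\[
 \varphi(P):=\operatorname{dist}(P,\Pi\setminus\Pi^\uparrow)-\operatorname{dist}(P,\Pi\setminus\Pi^\downarrow)
\]
is nonnegative on $\{b=\beta_*\}$ and nonpositive on $\{b=x_*\}$. It vanishes exactly off $\Pi^\uparrow\cup\Pi^\downarrow$. The symmetric construction for $v<v_*$ gives a function $\tilde\varphi$ that is nonnegative on $\{a=\alpha_*\}$ and nonpositive on $\{a=x_*\}$.

By the Poincar\'e--Miranda theorem \cite{Kul97}, two continuous functions with such signs on the sides of a rectangle have a common zero. This zero is neither $P_0$ nor $(x_*,x_*)$. The solution started there has $Q\le b\le\beta$ for $v\ge v_*$ and $\alpha\le a\le Q$ for $v\le v_*$. By (a) and its mirror image, it satisfies \eqref{eq:trap} on its whole maximal interval.

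\smallskip\noindent\emph{Step 4: this solution is global.}
Let $v_+\le1$ and $r_+\le\infty$ be the right endpoints of the maximal interval in the two parametrizations. We claim that
\begin{equation}\label{eq:Nzero}
 N(v,a)\to0\quad\text{and}\quad N(v,b)\to0\qquad\text{as }r\uparrow r_+.
\end{equation}
If $v_+<1$, then $a$ and $b$ are monotone and bounded on $[v_*,v_+)$, so maximality forces $D\to0$. If $v_+=1$, both quantities lie between $0$ and $\int_v^1(Q(w)-\alpha_*)\dd w$. This proves \eqref{eq:Nzero}.

Suppose that $r_+<\infty$. Since $(b-a)'\ge-(b-a)/g(a)$, the difference $b-a$ stays away from zero, and so $m_\pm\to0$. By \eqref{eq:m}, $m_+e^F$ is nonnegative and nondecreasing. Hence $m_+=0$, and $k_+=0$ a.e., on $[0,r_+)$. Then $a=\alpha(v)<Q(v)$ by Lemma~\ref{lem:N}, so $a'>0$ and therefore $\lambda((a,b))=0$ a.e. It follows that $k_-=0$ and $m_-=m_-(0)e^G$. Here $m_-(0)>0$ because $D>0$. This contradicts $m_-\to0$, so $r_+=\infty$.

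Suppose now that $v_+<1$. Then $a$, $Q(v)$ and $b$ have finite limits as $r\to\infty$, and by \eqref{eq:system} all three equal $Q(v_+-)$. By \eqref{eq:Nzero} and Lemma~\ref{lem:N}, this limit is $j_+$. Hence $h\le\lambda((a,\infty))\to0$, and \eqref{eq:balance} gives $\liminf m_+\ge1-v_+>0$. This is impossible, because $v'\ge m_+/f(b)$ and $v$ is bounded. So $v_+=1$. The left endpoints are handled by symmetry.
\end{proof}

\begin{lemma}\label{lem:match}
Let $(v,a,b)$ be as in Theorem~\ref{thm:main}(i), and let $x:=Q(v)$. Then $(a,x,b)$ is a regular boundary, and $x(R^*)\sim\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:trap} and Lemma~\ref{lem:N}, the three functions are nondecreasing and take values in $\bar J$. As $r\to\infty$ we have $x\to j_+$. The equation for $a$ then gives $a\to j_+$, and so $b\to j_+$ as well. The limits at $-\infty$ are symmetric. Thus $(a,x,b)$ is a boundary.

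By \eqref{eq:n}, the functions $n_\pm$ solve the linear equations \eqref{eq:m}. Hence $m_+-n_+=c_+e^{-F}$ and $m_--n_-=c_-e^{G}$ for some constants $c_\pm$. By \eqref{eq:balance}, the function $c_+e^{-F}-c_-e^G$ is bounded on $\RR$. This forces $c_+=c_-=0$, so $m_\pm=n_\pm$. Now \eqref{eq:split} and \eqref{eq:balance} give $\PP(R^*>r)=1-v(r)$. Therefore $v(R^*)$ is uniform on $(0,1)$, and $x(R^*)\sim\mu$.

It remains to check the limits in the definition of regularity. The function $k_+$ is not a.e.\ zero, because $a$ increases strictly through every $y\in J$. So $n_+e^F$ is nondecreasing and eventually positive. Since $n_+\le\PP(R^*>r)=1-v$, we get $e^{-F}\le c(1-v)$ for some $c$ and all large $r$. For $r\ge0$, the inequality $N(v,b)\ge0$ gives
\[
 (1-v)\,b(0)\le(1-v)\,b\le\int_v^1Q(w)\dd w.
\]
Both outer terms tend to zero, so $be^{-F}\to0$. The condition at $-\infty$ is symmetric.
\end{proof}

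\section{The upper bound and verification}\label{sec:verification}

\subsection{A two-sided maximal inequality}

The results of this subsection do not need C2 or C3.

\begin{lemma}\label{lem:ineq}
Every $M\in\scM(\lambda,\mu)$ satisfies \eqref{eq:U} for all $a<b$ and $x\in[a,b]$.
\end{lemma}

\begin{proof}
Let $H_a$ and $H_b$ be the entrance times of $M$ into $(-\infty,a]$ and $[b,\infty)$, and let $H:=H_a\wedge H_b$. With $\theta:=(x-a)/(b-a)$, put
\[
 W(y):=\min\{x-a,\ \theta(b-y),\ b-y\}.
\]
The minimum is attained by the first term for $y\le a$, by the second on $[a,b]$, and by the third for $y\ge b$. So $\int W\dd\lambda=(x-a)(1-h(a,b))-C_\lambda(b)$. Define
\begin{align*}
 Y&:=W(M_0)-\theta(M_H-M_0),\\
 Z&:=Y-\ind_{\{H_b<H_a\}}(M_{H_a}-M_{H_b})-\ind_{\{H_a<H_b\}}(M_\infty-M_{H_b}).
\end{align*}
By optional stopping, $\EE[Z]=\int W\dd\lambda$. We claim that
\begin{equation}\label{eq:pathwise}
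 (b-x)\ind_{\{H_b<\infty\}}+(x-a)\ind_{\{H_a<\infty\}}-(M_\infty-x)^+\le Z.
\end{equation}
Either $H=0$ or $Y=\theta(b-M_H)$, so $Y\ge W(M_H)$ always. There are three cases.
\begin{itemize}
\item If $H=\infty$, then $Z\ge W(M_\infty)\ge0$.
\item If $H_b<H_a$, then $Z\ge b-M_{H_a}$. This is at least $b-a$ when $H_a<\infty$, and at least $b-x-(M_\infty-x)^+$ otherwise.
\item If $H_a<H_b$, then $Z\ge x-a+(b-M_\infty)\ind_{\{H_b<\infty\}}$.
\end{itemize}
In each case \eqref{eq:pathwise} follows.

Taking expectations gives \eqref{eq:U} with $\PP(H_b<\infty)$ and $\PP(H_a<\infty)$ on the left. For $a<x<b$, apply this at levels $\tilde a\downarrow a$ and $\tilde b\uparrow b$. Since $U$ is continuous, we obtain \eqref{eq:U}. The cases $x\in\{a,b\}$ follow by continuity in $x$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $J$ be an open interval with $\lambda(J)=\mu(\bar J)=1$. Then $V\le\Psi(a,x,b)$ for every boundary $(a,x,b)$ for $J$.
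\end{proposition}

\begin{proof}
Every $M\in\scM(\lambda,\mu)$ takes values in $\bar J$. Insert \eqref{eq:Lambda} into \eqref{eq:layer}, which holds for every boundary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Part (i) is Proposition~\ref{prop:existence}. For any solution as in (i), Lemma~\ref{lem:match} and Proposition~\ref{prop:payoff} show that $\tau$ is an embedding with $\EE[L(B^\tau)]=\Psi(a,x,b)$. Together with Proposition~\ref{prop:upper}, this proves (ii).

For (iii), let $V<\infty$ and let $M=B^{\tau'}$ be optimal. By \eqref{eq:layer}, $M$ attains equality in \eqref{eq:U} at $(a(r),x(r),b(r))$ for a.e.\ $r$. Fix a countable dense set of such $r$. The extremes of $M$ are attained, so \eqref{eq:pathwise} is an a.s.\ equality for each of them. By the third case in the proof of Lemma~\ref{lem:ineq}, we then have $M_\infty\ge x(r)$ on the event $\{H_{a(r)}<H_{b(r)}<\infty\}$. The martingale property gives $M_t\ge x(r)$ for all $t\ge H_{b(r)}$ on that event.

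Consider the event $E_+\cap\{\tau<\tau'\}$. If $S_\tau=j_+$, then $M$ leaves $\bar J$ immediately after $\tau$, which has probability zero. If $S_\tau<j_+$, then $H_{a(r)}\le\rho<H_{b(r)}\le\tau$ for all $r\in(R,R^*)$. Letting $r\uparrow R^*$ through the countable set, we find $B_t\ge x(R^*-)=B_\tau$ on $[\tau,\tau']$. By the strong Markov property this also has probability zero. The same argument applies on $E_-$, so $\tau'\le\tau$ a.s.

Now $B_{\tau'}=\EE[B_\tau\mid\scF_{\tau'}]$, and both variables have law $\mu$. The equality case of Jensen's inequality for $\sqrt{1+z^2}$ gives $B_{\tau'}=B_\tau$. Thus the uniformly integrable martingale $B^\tau$ is constant after $\tau'$, which means that $\tau'=\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}

We need a standard compactness property that goes back to Monroe \cite{Mon72}.

\begin{lemma}\label{lem:compact}
Let $(B,\tau_n)$ be embeddings for $(\lambda,\mu_n)$, where $\mu_n\to\mu$ weakly and the first absolute moments converge. Along a subsequence, $(I_{\tau_n},S_{\tau_n})$ converges in law to $(I_\tau,S_\tau)$ for some embedding $(B,\tau)$ for $(\lambda,\mu)$.
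\end{lemma}

\begin{proof}
Doob's inequality gives $\PP(\tau_n>t)\le\PP(\sup_{s\le t}|B_s|<K)+K^{-1}\int|z|\dd\mu_n$, so the $\tau_n$ are tight. Let $(B,\tau)$ be a limit in law of $(B,\tau_n)$ along a subsequence. The independence of $B_{t+\cdot}-B_t$ from $(B_{\cdot\wedge t},\tau_n\wedge t)$ passes to the limit. So $B$ is a Brownian motion in the usual augmentation of the filtration generated by $(B_t,\tau\wedge t)$, and $\tau$ is a stopping time of that filtration.

The triple $(I_\tau,B_\tau,S_\tau)$ is a continuous function of $(B,\tau)$. This gives the asserted convergence, and $B_\tau\sim\mu$. By Fatou's lemma and Jensen's inequality, $\EE[(|B_{t\wedge\tau}|-K)^+]\le\int(|z|-K)^+\dd\mu$ for all $t$ and $K$. Hence $B^\tau$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Necessity follows from Lemma~\ref{lem:ineq}. For sufficiency, we first assume that $C_\lambda<C_\mu$ everywhere, so that C2 and C3 hold with $J=\RR$.

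For an embedding, let $p_\tau(z):=\PP(S_\tau\ge z)$ and $q_\tau(z):=\PP(I_\tau\le z)$. The set $\scK$ of all pairs $(p_\tau,q_\tau)$ is convex, by an initial coin toss. It is compact in $L^2_{\rm loc}(\RR)^2$ by Lemma~\ref{lem:compact}. So the pairs that are a.e.\ dominated by an element of $\scK$ form a closed convex set. Since tails are one-sidedly continuous, it suffices to show that $(p,q)$ lies in this set.

Suppose it does not. By the Hahn--Banach theorem there are $\delta,K>0$ and functions $f_0,g_0\ge0$ supported in $[-K,K]$ such that
\begin{equation}\label{eq:separate}
 \int f_0\,(p-p_\tau)\dd z+\int g_0\,(q-q_\tau)\dd z\ge\delta\qquad\text{for every embedding.}
\end{equation}
All tails lie in $[0,1]$. After an approximation in $L^1$, we may therefore take $f_0$ and $g_0$ to be Lipschitz.

For $\varepsilon\in(0,1]$, apply Theorem~\ref{thm:main} with $f=f_0+\varepsilon$ and $g=g_0+\varepsilon$. By Proposition~\ref{prop:payoff} and \eqref{eq:criterion}, the resulting boundary and rule satisfy
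\[
 (b-x)\,(p-p_\tau)(b)+(x-a)\,(q-q_\tau)(a)\le0\qquad\text{for a.e. }r.
\]
Integrate this over $[r_1,r_2]$, where $b(r_1)=-K$ and $a(r_2)=K$. On this interval both $a$ and $b$ sweep out $[-K,K]$. Using \eqref{eq:ab} and \eqref{eq:separate}, we obtain
\begin{equation}\label{eq:error}
 \delta\le\varepsilon\int_{-K}^{b(r_2)}p_\tau\dd z+\varepsilon\int_{a(r_1)}^{K}q_\tau\dd z.
\end{equation}

We show that the first term tends to zero with $\varepsilon$. Fix $w\in(\frac12,1)$ with $Q(w)>K$, substitute $z=b(r)$, and split $[r_1,r_2]$ according to the size of $v(r)$. Where $v\le w$ we have $b\le\beta(w)$, so this part contributes at most $\varepsilon(\beta(w)+K)$. Where $v>w$, inequality \eqref{eq:U} with its lower level equal to $x$ gives
\[
 \varepsilon\,p_\tau(b)\,b'\le(b-x)\,p_\tau(b)\le C_\mu(x)\le C_\mu(K).
\]
On this part we also have $\alpha(\frac12)\le a\le K$ and $a'\ge(Q(w)-K)/(1+\|g_0\|_\infty)$, which bounds its length. The first term in \eqref{eq:error} is therefore at most
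\[
 \varepsilon\bigl(\beta(w)+K\bigr)+\frac{C_\mu(K)\,(1+\|g_0\|_\infty)\,\bigl(K-\alpha(\tfrac12)\bigr)^+}{Q(w)-K}.
\]
Letting $\varepsilon\to0$ and then $w\to1$ proves the claim, since $Q(1-)=\infty$. The second term tends to zero by symmetry. This contradicts $\delta>0$.

For general $\mu$, let $\mu_n$ be its convolution with the centred Gaussian law of variance $1/n$. Then $C_{\mu_n}>C_\mu\ge C_\lambda$ everywhere, and \eqref{eq:criterion} holds for $\mu_n$ as well. By the first part there are embeddings $\tau_n$ for $(\lambda,\mu_n)$ with $p_{\tau_n}\ge p$ and $q_{\tau_n}\ge q$. Lemma~\ref{lem:compact} and the portmanteau theorem for closed half-lines give an embedding for $(\lambda,\mu)$ with $p_\tau\ge p$ and $q_\tau\ge q$.
\end{proof}

\begin{thebibliography}{DGM09}

\bibitem[AY79]{AY79}
J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math.\ 721, pages 90--115. Springer, 1979.

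\bibitem[BBF18]{BBF18}
D.~Becherer, T.~Bilarev, and P.~Frentrup. Optimal liquidation under stochastic liquidity. \emph{Finance Stoch.}, 22:39--68, 2018. arXiv:1603.06498.

\bibitem[BCH17]{BCH17}
M.~Beiglb\"ock, A.~M.~G. Cox, and M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.}, 208:327--400, 2017.

\bibitem[BD63]{BD63}
D.~Blackwell and L.~E. Dubins. A converse to the dominated convergence theorem. \emph{Illinois J. Math.}, 7:508--514, 1963.

\bibitem[BJ16]{BJ16}
M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.}, 44:42--106, 2016.

\bibitem[CO11]{CO11}
A.~M.~G. Cox and J.~Ob\l\'oj. Robust hedging of double touch barrier options. \emph{SIAM J. Financial Math.}, 2:141--182, 2011.

\bibitem[CO15]{CO15}
A.~M.~G. Cox and J.~Ob\l\'oj. On joint distributions of the maximum, minimum and terminal value of a continuous uniformly integrable martingale. \emph{Stochastic Process. Appl.}, 125:3280--3300, 2015.

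\bibitem[DG78]{DG78}
L.~E. Dubins and D.~Gilat. On the distribution of maxima of martingales. \emph{Proc. Amer. Math. Soc.}, 68:337--338, 1978.

\bibitem[DGM09]{DGM09}
L.~E. Dubins, D.~Gilat, and I.~Meilijson. On the expected diameter of an $L_2$-bounded martingale. \emph{Ann. Probab.}, 37:393--402, 2009.

\bibitem[DR15]{DR15}
M.~Duembgen and L.~C.~G. Rogers. The joint law of the extrema, final value and signature of a stopped random walk. In \emph{S\'eminaire de Probabilit\'es XLVII}, Lecture Notes in Math.\ 2137. Springer, 2015.

\bibitem[Hal80]{Hal80}
J.~K. Hale. \emph{Ordinary Differential Equations}. Krieger, second edition, 1980.

\bibitem[Hob98a]{Hob98a}
D.~G. Hobson. Robust hedging of the lookback option. \emph{Finance Stoch.}, 2:329--347, 1998.

\bibitem[Hob98b]{Hob98b}
D.~G. Hobson. The maximum maximum of a martingale. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.\ 1686, pages 250--263. Springer, 1998.

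\bibitem[Jac88]{Jac88}
S.~D. Jacka. Doob's inequalities revisited: a maximal $H^1$-embedding. \emph{Stochastic Process. Appl.}, 29:281--290, 1988.

\bibitem[KR90]{KR90}
R.~P. Kertz and U.~R\"osler. Martingales with given maxima and terminal distributions. \emph{Israel J. Math.}, 69:173--192, 1990.

\bibitem[Kul97]{Kul97}
W.~Kulpa. The Poincar\'e--Miranda theorem. \emph{Amer. Math. Monthly}, 104:545--550, 1997.

\bibitem[Leh77]{Leh77}
J.~P. Lehoczky. Formulas for stopped diffusion processes with stopping times based on the maximum. \emph{Ann. Probab.}, 5:601--607, 1977.

\bibitem[Mon72]{Mon72}
I.~Monroe. On embedding right continuous martingales in Brownian motion. \emph{Ann. Math. Statist.}, 43:1293--1311, 1972.

\bibitem[Ose15]{Ose15}
A.~Os\k{e}kowski. Estimates for the diameter of a martingale. \emph{Stochastics}, 87:235--256, 2015.

\bibitem[Per86]{Per86}
E.~Perkins. The Cereteli--Davis solution to the $H^1$-embedding problem and an optimal embedding in Brownian motion. In \emph{Seminar on Stochastic Processes, 1985}, pages 172--223. Birkh\"auser, 1986.

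\bibitem[Pes14]{Pes14}
G.~Peskir. Quickest detection of a hidden target and extremal surfaces. \emph{Ann. Appl. Probab.}, 24:2340--2370, 2014.

\bibitem[Pes25]{Pes25}
G.~Peskir. The Dubins constants for Walsh's spider process. Research Report No.~1, Probab. Statist. Group Manchester, 2025.

\bibitem[Rog93]{Rog93}
L.~C.~G. Rogers. The joint law of the maximum and terminal value of a martingale. \emph{Probab. Theory Related Fields}, 95:451--466, 1993.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\end{thebibliography}
\end{document}
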